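\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\Jt}{\mathcal{J}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[Uniqueness of unconditional basis of $\ell_1$-sums]{An elementary proof of the uniqueness of unconditional basis of $\ell_1$-sums of quasi-Banach spaces}
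\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B15, 46A16, 46A35, 46A45}
\keywords{uniqueness, unconditional basis, strongly absolute basis, quasi-Banach space}

\begin{abstract}
We give a short proof of the theorem of Albiac and Ansorena that $\ell_1$-sums of quasi-Banach spaces with strongly absolute bases have, under a self-similarity condition, a unique unconditional basis up to equivalence and permutation. The proof works directly with the two change-of-basis matrices and quotes only Khintchine's inequality and Hall's marriage theorem. It also shows that the $L$-convexity hypothesis of the original theorem is unnecessary. In particular, $\ell_1(X)$ has a unique unconditional basis for every quasi-Banach space $X$, natural or not, with a strongly absolute basis.
\end{abstract}

\maketitle

\section{Introduction and background}
\noindent
A quasi-Banach space with an unconditional basis is said to have a \emph{UTAP unconditional basis} if any two of its normalized unconditional bases become equivalent after a permutation. Among infinite-dimensional Banach spaces, only $c_0$, $\ell_1$ and $\ell_2$ have this property with no permutation needed \cite{LP,LZ}. Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT} began the study of its behavior under infinite direct sums. Without local convexity, uniqueness is far more common, as Kalton discovered in \cite{K77}. Many of the examples are explained by the strongly absolute bases of Kalton, Ler\'anoz and Wojtaszczyk \cite{KLW,Woj}.

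An infinite $\ell_1$-sum of strongly absolute bases is not strongly absolute, so it needs a separate argument. The space $\ell_1(\ell_p)$, $0<p<1$, was treated in \cite{AKL} and further $\ell_1$-sums in \cite{AL}. Albiac and Ansorena then answered a question from \cite{AL} with the following result \cite[Theorem 5.3]{AA}. Let $(\XB_j)_{j\in\Jt}$ be an $L$-convex family of normalized unconditional bases of spaces $X_j$, all strongly absolute with the same function. If the $\XB_j$ are uniformly permutatively equivalent to their squares, or if each of them is uniformly reproduced inside infinitely many others, then $(\bigoplus_j X_j)_{\ell_1}$ has a UTAP unconditional basis.

Their proof passes through block bases. It uses the criterion of \cite[Theorem 3.9]{AAsq}, which rests on the structure theory of Casazza and Kalton for anti-Euclidean spaces \cite{CK}, carried over to $L$-convex lattices in \cite{AKL}. This theory replaces an arbitrary unconditional basis by a well complemented block basic sequence. Two further reduction lemmas then prepare the blocks for a combinatorial argument. The general scheme is developed further in \cite{AAHp,AAfew}, but we know of no other proof of the theorem.

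We prove the theorem, without the assumption of $L$-convexity, and without making the supports disjoint at any stage. Banach envelopes, anti-Euclidean spaces and well complemented block sequences do not appear. The new ingredient is Lemma~\ref{lem:diag}. It says that an operator whose matrix has bounded absolute column sums and a large diagonal forces one basis to dominate the other. Its proof consists of three greedy choices. With this lemma, the combinatorial argument can be run on the original basis, once an average over signs has dealt with the overlapping supports.

The rest is owed to earlier work. The division into vectors with and without a large coefficient, and the use of a minimal set violating Hall's condition, come from \cite[Lemma 5.2]{AA}. The passage from powers of bases to the bases themselves follows \cite{AAsq}. We include full proofs of these steps. The other uniqueness theorem of \cite{AA}, on sums in the sense of a strongly absolute lattice, is a separate result and is not treated here.

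Section~\ref{sect:term} fixes notation, and Section~\ref{sect:prelim} contains three lemmas. The theorem is proved in Section~\ref{sect:main}. Section~\ref{sect:examples} specializes it to $\ell_1(X)$ and gives an example that is not $L$-convex.

\section{Terminology}\label{sect:term}
\noindent
Scalars are real or complex, and index sets are countable. A quasi-Banach space $X$ has \emph{modulus of concavity} at most $\kappa$ if $\norm{f+g}\le\kappa(\norm f+\norm g)$ for all $f,g\in X$.

We call a family $(u_i)_{i\in I}$ in $X$, given with biorthogonal functionals $(u_i^*)_{i\in I}$ in $X^*$, a \emph{$K$-unconditional system}, where $K\ge1$, if for every $f\in X$ and every finite $F\subseteq I$,
\begin{equation}\label{eq:unc}
\Norm{\sum_{i\in F}t_iu_i}\le K\norm f\qquad\text{whenever } |t_i|\le|u_i^*(f)| \text{ for all } i\in F.
\end{equation}
This property passes to subfamilies. Every unconditional basis has it for some $K$, and so does every unconditional basic sequence with complemented span. For bases, this $K$ and the unconditionality constant used in \cite{AA} differ at most by a factor $\kappa$. If the system is normalized, then $|u_i^*(f)|\le K\norm f$.

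A family $(u_i)$ \emph{$L$-dominates} $(v_i)$ if $\norm{\sum t_iv_i}\le L\norm{\sum t_iu_i}$ for all finitely supported $(t_i)$. Two families are \emph{equivalent} if each dominates the other. We write $\YB\sim\XB$ if $\YB$ is equivalent to a permutation of $\XB$, and $\YB\sub\XB$ if $\YB$ is equivalent to a permutation of a subfamily of $\XB$. A subscript, as in $\sim_C$ or $\sub_C$, bounds the constants. If $\XB$ is a basis of $X$ indexed by $\Nt$, then $\XB^s$ is the natural basis of $X^s$, indexed by $\Nt\times\{1,\dots,s\}$.

Unconditionality and the quasi-triangle inequality give the following \emph{gluing principle}: two unconditional systems with the same index set are equivalent if that set splits into finitely many pieces on each of which they are equivalent. In particular, if $\YB$ splits into $s$ subfamilies, each of them $\sub\XB$, then $\YB\sub\XB^s$.

Given a normalized unconditional basis $(x_n)$ of $X$, put $\norm f_1=\sum_n|x_n^*(f)|$ and $\norm f_\infty=\sup_n|x_n^*(f)|$. The basis is \emph{strongly absolute with function} $\alpha\colon(0,\infty)\to(0,\infty)$ if
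\[
\norm f_1\le\max\{\alpha(R)\norm f_\infty,\ \norm f/R\},\qquad f\in X,\ R>0.
\]

\begin{definition}\label{def:adm}
For $j\in\Jt$, let $\XB_j$ be a normalized $K$-unconditional basis of a quasi-Banach space $X_j$ with modulus of concavity at most $\kappa$. Suppose that $\XB_j$ is strongly absolute with function $\alpha$, and that $K$, $\kappa$ and $\alpha$ do not depend on $j$. Let $X=(\bigoplus_{j\in\Jt}X_j)_{\ell_1}$, with quasi-norm $\norm{(f_j)}=\sum_j\norm{f_j}$. The basis $\XB=(x_n)_{n\in\Nt}$ of $X$ formed by the vectors of all the $\XB_j$ will be called \emph{admissible}. The subsets of $\Nt$ that index the individual $\XB_j$ are its \emph{rows}.
\end{definition}

An admissible basis is normalized and $K$-unconditional, and its subbases are admissible bases of their closed spans. Basis vectors taken from distinct rows are isometrically equivalent to the unit vectors of $\ell_1$. Adding up the strong absoluteness inequalities of the rows, we get
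\begin{equation}\label{eq:l1}
\norm f_1\le D\norm f,\qquad f\in X,
\end{equation}
with $D=\max\{K\alpha(1),1\}$, and also
\begin{equation}\label{eq:rows}
\norm f_1\le d\,\alpha(R)\norm f_\infty+\norm f/R\qquad\text{if $f$ is supported on at most $d$ rows.}
\end{equation}

\section{Preliminary results}\label{sect:prelim}
\noindent
We quote two classical facts. The first is Khintchine's inequality (see \cite{AK}): for every finite family of scalars,
\[
\Bigl(\sum_i|c_i|^2\Bigr)^{1/2}\le2\Ave_{\varepsilon_i=\pm1}\Bigl|\sum_i\varepsilon_ic_i\Bigr|.
\]
The second is the marriage theorem in the form due to M.~Hall \cite{Hall}. A family $(J_i)_{i\in I}$ of finite sets satisfies \emph{Hall's condition} if $|\bigcup_{i\in F}J_i|\ge|F|$ for all finite $F\subseteq I$. In that case one can choose pairwise distinct elements $j_i\in J_i$, $i\in I$.

\subsection{The change-of-basis matrices}
Given a basis $(x_n)_{n\in\Nt}$ and an unconditional system $(y_m)_{m\in\Mt}$ in the same space, we write
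\[
a_{nm}=x_n^*(y_m),\qquad b_{mn}=y_m^*(x_n).
\]
Expanding $y_m^*(y_m)=1$ gives
\begin{equation}\label{eq:one}
\sum_{n\in\Nt}|a_{nm}b_{mn}|\ge1,\qquad m\in\Mt.
\end{equation}
The first lemma is a form of the Lindenstrauss--Pe{\l}czy\'nski theorem on unconditional bases of $\ell_1$ \cite{LP}. Its proof is a standard square function argument.

\begin{lemma}\label{lem:LP}
Let $(x_n)_{n\in\Nt}$ be a normalized unconditional basis of a quasi-Banach space $X$ that satisfies \eqref{eq:l1}. Let $(y_m)_{m\in\Mt}$ be a normalized $K$-unconditional system in $X$. Then
\[
\sum_{m\in\Mt}|y_m^*(f)|\le4D^2K^3\norm f,\qquad f\in X.
\]
\end{lemma}

\begin{proof}
Fix $f\in X$ and a finite set $F\subseteq\Mt$. Put $c_m=y_m^*(f)$ and $\sigma_n=(\sum_{m\in F}|c_ma_{nm}|^2)^{1/2}$. By Khintchine's inequality, \eqref{eq:l1} and \eqref{eq:unc},
\[
\sum_n\sigma_n\le2\Ave_{\varepsilon_m=\pm1}\Norm{\sum_{m\in F}\varepsilon_mc_my_m}_1\le2DK\norm f.
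\]
Since $|b_{mn}|\le K$, \eqref{eq:one} gives $\sum_n|a_{nm}|\ge1/K$. So the triangle inequality in $\ell_2(F)$ yields
\[
\Bigl(\sum_{m\in F}|c_m|^2\Bigr)^{1/2}\le K\sum_n\sigma_n\le2DK^2\norm f.
\]
Applied to $f=x_n$, this shows that $(\sum_m|b_{mn}|^2)^{1/2}\le2DK^2$ for all $n$. Returning to a general $f$, we use \eqref{eq:one} and the Cauchy--Schwarz inequality to get
\[
\sum_{m\in F}|c_m|\le\sum_n\sum_{m\in F}|c_ma_{nm}|\,|b_{mn}|\le2DK^2\sum_n\sigma_n\le4D^2K^3\norm f.\qedhere
\]
\end{proof}

\subsection{Domination from a large diagonal}
In Banach spaces, the diagonal of a bounded operator with respect to unconditional bases is bounded \cite[Proposition 1.c.8]{LT}. For $L$-convex lattices the same follows from Kalton's square function estimate \cite[Theorem 3.3]{K84}. The next lemma needs no convexity, because the columns of the matrix are summable. Its first two steps are a weighted form of the greedy coloring in \cite{SW}, and are related to Ball's paving lemma for $\ell_1$ (see \cite{BT}).

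\begin{lemma}\label{lem:diag}
Let $(u_i)_{i\in I}$ and $(v_i)_{i\in I}$ be $K$-unconditional systems in a quasi-Banach space with modulus of concavity at most $\kappa$. Suppose that, for some $C,\delta>0$,
\[
\sum_{k\in I}|v_k^*(u_i)|\le C\quad\text{and}\quad|v_i^*(u_i)|\ge\delta,\qquad i\in I.
\]
Then $(u_i)$ $L$-dominates $(v_i)$, where $L$ depends only on $C$, $\delta$, $K$ and $\kappa$.
\end{lemma}

\begin{proof}
We may assume that $I$ is finite. Fix scalars $(t_i)_{i\in I}$, and put $w_{ki}=t_iv_k^*(u_i)$ and $r=\lceil2C/\delta\rceil$.

\emph{Ordering.} Every nonempty $G\subseteq I$ satisfies $\sum_{k,i\in G}|w_{ki}|\le C\sum_{i\in G}|t_i|$. Hence it contains some $k$ with $\sum_{i\in G}|w_{ki}|\le C|t_k|$. Choose such a $k$ for $G=I$, place it last, and repeat with the remaining indices. This orders $I$ so that
\[
\sum_{i<k}|w_{ki}|\le C|t_k|,\qquad k\in I.
\]

\emph{Coloring.} Going through $I$ in increasing order, put each $k$ into that one of $r$ classes $I_1,\dots,I_r$ which carries the smallest part of this sum. Then
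\[
\sum_{i\in I_s,\ i<k}|w_{ki}|\le\frac Cr|t_k|\le\frac\delta2|t_k|,\qquad k\in I_s.
\]

\emph{Signs.} Any two scalars satisfy $\max_\pm|z\pm w|\ge|w|$. So, going through each class in decreasing order, we can choose $\varepsilon_k=\pm1$ with
\[
\Bigl|\sum_{i\in I_s,\ i\ge k}\varepsilon_iw_{ki}\Bigr|\ge|w_{kk}|\ge\delta|t_k|,\qquad k\in I_s.
\]

By the last two displays, $f_s=\sum_{i\in I_s}\varepsilon_it_iu_i$ satisfies $|v_k^*(f_s)|\ge\delta|t_k|/2$ for all $k\in I_s$. Using \eqref{eq:unc} for each of the two systems,
\[
\Norm{\sum_{k\in I_s}t_kv_k}\le\frac{2K}\delta\norm{f_s}\le\frac{2K^2}\delta\Norm{\sum_{i\in I}t_iu_i}.
\]
Adding the $r$ classes gives the result with $L=2r\kappa^rK^2/\delta$.
\end{proof}

\subsection{Two combinatorial principles}
Part (a) below is due to Albiac and Ansorena \cite{AAsq}. Part (b) is the Schr\"oder--Bernstein principle of W\'ojtowicz \cite{Wojtowicz} and Wojtaszczyk \cite{Woj}. We recall the short proofs.

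\begin{lemma}\label{lem:comb}
Let $\XB=(x_n)_{n\in\Nt}$ and $\YB=(y_m)_{m\in\Mt}$ be unconditional bases of quasi-Banach spaces.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\XB^s\sub\YB^s$ for some $s\in\NN$, then $\XB\sub\YB$.
\item If $\XB\sub\YB$ and $\YB\sub\XB$, then $\XB\sim\YB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\phi\colon\Nt\times\{1,\dots,s\}\to\Mt\times\{1,\dots,s\}$ be an injection witnessing the hypothesis. Let $M_n$ be the set of first coordinates of $\phi(n,1),\dots,\phi(n,s)$. Injectivity gives $s|F|\le s|\bigcup_{n\in F}M_n|$ for finite $F\subseteq\Nt$. By Hall's theorem there is an injection $\pi\colon\Nt\to\Mt$ with $\phi(n,i_n)=(\pi(n),k_n)$ for suitable $i_n$ and $k_n$. The families $(x_n)$ and $(y_{\pi(n)})$ are equivalent on each of the $s^2$ sets where $(i_n,k_n)$ is constant, and the gluing principle applies.

(b) Let $\sigma\colon\Nt\to\Mt$ and $\tau\colon\Mt\to\Nt$ be injections witnessing the hypotheses. The Cantor--Bernstein construction gives a bijection from $\Nt$ onto $\Mt$ that equals $\sigma$ on a subset of $\Nt$ and $\tau^{-1}$ on its complement. Glue these two pieces.
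\end{proof}

\section{Unconditional bases of $\ell_1$-sums of spaces with strongly absolute bases}\label{sect:main}
\noindent
We first compare an arbitrary unconditional system with an admissible basis. No self-similarity is needed at this stage.

\begin{theorem}\label{thm:sub}
Let $\XB=(x_n)_{n\in\Nt}$ be an admissible basis of $X$, and let $\YB=(y_m)_{m\in\Mt}$ be a normalized unconditional system in $X$. Then $\YB\sub\XB^s$ for some $s\in\NN$.
\end{theorem}

\begin{proof}
Take $K$ so that both systems are $K$-unconditional. By \eqref{eq:l1} and Lemma~\ref{lem:LP}, there is $C$ such that
\begin{equation}\label{eq:columns}
\sum_n|a_{nm}|\le C\quad(m\in\Mt),\qquad\sum_m|b_{mn}|\le C\quad(n\in\Nt).
\end{equation}
Put $\delta=1/(2C)$. The indices $n$ with $|b_{mn}|<\delta$ contribute at most $1/2$ to the sum in \eqref{eq:one}. Hence, for each $m$, there is a finite set $S_m\subseteq\Nt$ with
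\begin{equation}\label{eq:Sm}
|b_{mn}|\ge\delta\quad(n\in S_m),\qquad\sum_{n\in S_m}|a_{nm}b_{mn}|\ge\frac13.
\end{equation}
Let $J_m$ be the finite nonempty set of rows that meet $S_m$. A \emph{selector} on $I\subseteq\Mt$ is a map $\pi\colon I\to\Nt$ with $\pi(m)\in S_m$ for all $m\in I$.

By \eqref{eq:columns}, \eqref{eq:Sm} and Lemma~\ref{lem:diag}, there is a constant $L$ such that, for every $I$ and every one-to-one selector $\pi$ on $I$,
\begin{equation}\label{eq:dom}
(x_{\pi(m)})_{m\in I}\quad L\text{-dominates}\quad(y_m)_{m\in I}.
\end{equation}
If $(J_m)_{m\in I}$ satisfies Hall's condition, there is a selector on $I$ whose values lie in distinct rows. In that case \eqref{eq:dom} reads
\begin{equation}\label{eq:upper}
\Norm{\sum_{m\in I}t_my_m}\le L\sum_{m\in I}|t_m|.
\end{equation}
Now set
\[
R=24CKL,\qquad\eta=\frac1{24C\alpha(R)},
\]
and let $\Mt_0$ be the set of those $m$ with $|a_{nm}|\le\eta$ for all $n\in S_m$.

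\smallskip
\emph{Vectors with a large coefficient.} On $\Mt\setminus\Mt_0$ choose a selector $\pi$ with $|a_{\pi(m),m}|>\eta$. By \eqref{eq:columns} and \eqref{eq:Sm}, each $n$ has at most $C/\delta$ preimages under $\pi$. So $\Mt\setminus\Mt_0$ splits into finitely many sets $I$ on which $\pi$ is one-to-one. For each of them, Lemma~\ref{lem:diag}, with $\eta$ in place of $\delta$, shows that $(y_m)_{m\in I}$ dominates $(x_{\pi(m)})_{m\in I}$. Together with \eqref{eq:dom}, this gives $(y_m)_{m\in I}\sub\XB$.

\smallskip
\emph{The remaining vectors.} We claim that $(J_m)_{m\in\Mt_0}$ satisfies Hall's condition. If not, take a minimal finite set $F_0\subseteq\Mt_0$ with $|\bigcup_{m\in F_0}J_m|<|F_0|$. It has at least two points. Remove one of them, call the resulting set $F$, and put $d=|F|\ge1$. By minimality, $(J_m)_{m\in F}$ satisfies Hall's condition, so \eqref{eq:upper} holds for $I=F$. On the other hand, $S=\bigcup_{m\in F}S_m$ meets at most $|F_0|-1=d$ rows.

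For $n\in S$ put
\[
\mu_n=\max\{|a_{nm}|\colon m\in F,\ n\in S_m\}\le\eta.
\]
By \eqref{eq:Sm} and \eqref{eq:columns},
\[
\frac d3\le\sum_{m\in F}\sum_{n\in S_m}|a_{nm}b_{mn}|\le C\sum_{n\in S}\mu_n.
\]
Consider the vectors $f=\sum_{m\in F}\varepsilon_my_m$ with $\varepsilon_m=\pm1$. For fixed $n\in S$, at least half of them satisfy $|x_n^*(f)|\ge\mu_n$. To see this, pair the choices of signs that differ only at an index $m$ where the maximum $\mu_n$ is attained. By averaging, there is one such $f$ for which the set $T=\{n\in S\colon|x_n^*(f)|\ge\mu_n\}$ satisfies $\sum_{n\in T}\mu_n\ge d/(6C)$.

The vector $g=\sum_{n\in T}\mu_nx_n$ is supported on at most $d$ rows, and $\norm g_\infty\le\eta$. By \eqref{eq:unc} and \eqref{eq:upper}, $\norm g\le K\norm f\le KLd$. Therefore \eqref{eq:rows} gives
\[
\frac d{6C}\le\norm g_1\le d\,\alpha(R)\eta+\frac{KLd}R=\frac d{12C}.
\]
This contradiction proves the claim.

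Thus there is a selector $\pi$ on $\Mt_0$ with values in distinct rows. By \eqref{eq:upper} and Lemma~\ref{lem:LP}, $(y_m)_{m\in\Mt_0}$ is equivalent to the unit vector system of $\ell_1(\Mt_0)$, and hence to $(x_{\pi(m)})_{m\in\Mt_0}$. We have split $\YB$ into finitely many subfamilies, each of them $\sub\XB$, and the gluing principle finishes the proof.
\end{proof}

We can now prove the uniqueness theorem. An $L$-convex family in the sense of \cite{AA} has a common unconditionality constant, and a common bound for the moduli of concavity is part of the definition of the direct sum there. So the statement below contains \cite[Theorem 5.3]{AA}.

\begin{theorem}\label{thm:main}
For $j\in\Jt$, let $\XB_j$ be a normalized $K$-unconditional basis of a quasi-Banach space $X_j$ with modulus of concavity at most $\kappa$. Suppose that all the $\XB_j$ are strongly absolute with the same function $\alpha$, and that for some constant $C$ one of the following holds:
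\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
\item $\XB_j^2\sim_C\XB_j$ for all $j\in\Jt$;
\item for each $j\in\Jt$, there are infinitely many $k\in\Jt$ with $\XB_j\sub_C\XB_k$.
\end{enumerate}
Then $X=(\bigoplus_{j\in\Jt}X_j)_{\ell_1}$ has a UTAP unconditional basis.
\end{theorem}

\begin{proof}
Let $\XB$ be the admissible basis of $X$. Up to equivalence, $\XB^2$ is the $\ell_1$-sum of two copies of each $\XB_j$. Under (i), the two copies of $\XB_j$ fit together into row $j$. Under (ii), we recursively assign the copies to distinct rows that $C$-equivalently contain them. In both cases $\XB^2\sub\XB$, and by induction $\XB^s\sub\XB$ for all $s$.

Let $\YB$ be a normalized unconditional basis of $X$. By Theorem~\ref{thm:sub}, $\YB\sub\XB$. So there is an isomorphism of $X$ onto the closed span $X'$ of a subbasis $\XB'$ of $\XB$ that carries $\YB$ onto $\XB'$. It carries $\XB$ onto a semi-normalized unconditional basis of $X'$, which is equivalent to its normalization. Since $\XB'$ is admissible, Theorem~\ref{thm:sub}, applied in $X'$, gives $\XB\sub(\XB')^t\sim\YB^t$ for some $t$. Hence $\XB^t\sub\XB\sub\YB^t$. Lemma~\ref{lem:comb}(a) gives $\XB\sub\YB$, and Lemma~\ref{lem:comb}(b) gives $\XB\sim\YB$.
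\end{proof}

\section{Applications and examples}\label{sect:examples}
\noindent
When $\Jt=\NN$ and all the summands coincide, condition (ii) is automatic. Theorems~\ref{thm:sub} and~\ref{thm:main} then give the following.

\begin{corollary}\label{cor:l1X}
Let $X$ be a quasi-Banach space with a normalized strongly absolute unconditional basis. Then $\ell_1(X)$ has a UTAP unconditional basis. Moreover, every normalized unconditional basis of a complemented subspace of $\ell_1(X)$ is equivalent to a permutation of a subbasis of the canonical basis of $\ell_1(X)$.
\end{corollary}

We close by checking that the removal of $L$-convexity enlarges the scope of the theorem. Recall that a quasi-Banach lattice is $L$-convex if and only if it is lattice $p$-convex for some $p>0$ \cite{K84}.

\begin{example}
By \cite{K86}, there is a quasi-Banach sequence space $Z$ that is not $L$-convex and whose unit vectors form a normalized $1$-unconditional basis. Let $X$ be the closed span of the unit vectors in $Z(\ell_{1/4})\cap\ell_{1/2}(\NN^2)$, equipped with the maximum of the two quasi-norms. Its basis is strongly absolute, since
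\[
\norm f_1\le\norm f_\infty^{1/2}\norm f_{1/2}^{1/2}\le\max\{R\norm f_\infty,\ \norm f/R\}.
\]
Given $t=(t_i)_{i=1}^d$, set $f(i,k)=t_i/d^4$ for $i,k\le d$, and $f(i,k)=0$ otherwise. Then $\norm f_{Z(\ell_{1/4})}=\norm t_Z$ and $\norm f_{1/2}\le\norm t_\infty\le\norm t_Z$. Thus $X$ contains lattice isometric copies of all the finite sections of $Z$, and so it is not $p$-convex for any $p>0$. The space $\ell_1(X)$ does not satisfy the hypotheses of \cite[Theorem 5.3]{AA}, but it has a UTAP unconditional basis by Corollary~\ref{cor:l1X}.
\end{example}

\end{document}
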